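\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{THE VACUOLE MODEL: DEFLECTION OF LIGHT TO ALL ORDERS IN THE MASS AND THE COSMOLOGICAL CONSTANT}

\bigskip

\textbf{Abstract}
\end{center}

Light bending in the Einstein-Straus vacuole has been calculated to second order by Bhattacharya et al. (2011) and, with the motion of the boundary included, by Kantowski, Chen \& Dai (2010). We solve the problem with the moving boundary to all orders. For a fixed ratio $s$ of comoving impact parameter to vacuole radius, the deflection seen by comoving observers is a double power series in $M/b$ and $\Lambda M^{2}$, where $b$ is the invariant impact parameter. We prove that the series converges for $M/b<10^{-2}$ and $\Lambda M^{2}<3\times10^{-4}$, uniformly in $s$ and with an explicit remainder bound. Its coefficients are elementary, and we give them through order $M^{3}$ with no truncation in $\Lambda$. No term in $\Lambda$ occurs below order $M^{2}$. The first one is attractive and tends to $+\frac{5\pi M^{2}\Lambda}{4}$ for rays passing deep inside the vacuole. In that limit all the local coupling terms are found in closed form. The series persists in a weakly curved universe.

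\bigskip

\noindent\textbf{I. Introduction}

\medskip

Rindler \& Ishak (2007) pointed out that the cosmological constant $\Lambda$, although absent from the path equation of light in the Schwarzschild-de Sitter (SdS) metric, enters measured angles. Ishak et al. (2008) carried the idea over to a lens of mass $M$ in an Einstein-Straus vacuole of radius $r_{b}$. They found a term $-\Lambda Rr_{b}/3$, where $R$ is roughly the distance of closest approach. Bhattacharya et al. (2011) took that calculation further and obtained the couplings $-2M\Lambda R/3$ and $-5\pi M^{2}\Lambda/8$. Following Sereno (2009), they called these terms \textit{local} because they do not contain $r_{b}$.

These vacuole calculations use the angle seen by a static observer at a fixed radius. However, the boundary expands while the light crosses the vacuole, and cosmological observers move with it. Sch\"{u}cker (2009) included both effects in a numerical example. Kantowski, Chen \& Dai (2010) included them analytically, through second order in $M/R$ and $\Lambda R^{2}$ jointly. They did not find $-\Lambda Rr_{b}/3$, but found a correction that involves $\Lambda$ under a square root. They later showed that this correction disappears when the image angle is the independent variable (Kantowski et al. 2013). To our knowledge these are the most accurate formulas available, and they stop short of the orders $M^{2}\Lambda$ and $M^{3}$. Hu, Heavens \& Bacon (2022) tested the first of them by ray tracing and found a very small residual. For the pure SdS spacetime, Butcher (2016) and Teodori, Blum \& Bai (2026) found no independent $\Lambda$ effect in the lens equation through second order.

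Our purpose is to obtain the deflection by the expanding vacuole to all orders, with a proof of convergence, and so to determine which couplings between $M$ and $\Lambda$ it contains. The main device is to label the points of the ray by the angle that a freely falling observer measures there. The orbit then obeys a cubic equation, whose two small roots describe the incoming and outgoing legs. The main results are Eqs.(16)-(18) and (24). We use units $G_{N}=c_{0}=1$.

\bigskip

\noindent\textbf{II. The solution and an exact scheme}

\medskip

Consider an expanding, spatially flat Friedmann-Robertson-Walker (FRW) dust universe with $\Lambda\geq0$. A comoving ball of radius $r_{b}(t)$ is replaced by the SdS field of the mass it contained (Einstein \& Straus 1945; Sch\"{u}cking 1954). In Painlev\'{e}-Gullstrand coordinates both regions have the metric
\begin{equation}
d\tau^{2}=dt^{2}-(dr-v\,dt)^{2}-r^{2}d\Omega^{2},\qquad
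v=\begin{cases}\sqrt{2M/r+\Lambda r^{2}/3}, & r\leq r_{b}(t),\\ H(t)\,r, & r\geq r_{b}(t).\end{cases} \tag{1}
\end{equation}
The Friedmann equation makes $v$ continuous, and $dr_{b}/dt=v$. The observers with $dr/dt=v$ fall freely inside the vacuole and are the comoving observers outside. Let $t_{b}(r)$ be the inverse of $r_{b}(t)$ and put $\zeta=t-t_{b}(r)$. The vacuole is the region $\zeta>0$, and there $d\zeta=dt-dr/v$.

Take a nonradial ray that enters the vacuole and leaves it again, with increasing azimuth $\varphi$. Let $\psi$ be its angle with the outward radial direction, as measured by these observers. This angle is continuous at the boundary. Write
\[
\vartheta=\frac{\pi}{2}-\psi,\qquad x=\sin\vartheta,\qquad w=\cos\vartheta ,
\]
so that $dr/dt=v+x$ and $r\,d\varphi/dt=w$. The ray enters at $\vartheta=-\omega_{1}<0$ and leaves at $\vartheta=\omega_{2}>0$. Outside, it is a straight line in comoving space with direction $\varphi+\psi$. The total deflection, positive towards the lens, is therefore
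\begin{equation}
\alpha=\Delta\varphi-\omega_{1}-\omega_{2}, \tag{2}
\end{equation}
where $\Delta\varphi$ is the azimuth swept inside. Up to sign, this is the angle of Kantowski et al. (2010).

Let $b$ be the ratio of the conserved angular momentum to the conserved energy in the SdS region. We describe the ray by
\begin{equation}
m=\frac{M}{b},\qquad \lambda=\frac{\Lambda M^{2}}{3},\qquad s=\sqrt{\cos\omega_{1}\cos\omega_{2}}, \tag{3}
\end{equation}
and put $c=\sqrt{1-s^{2}}$ and $\omega=\arccos s$. Here $\cos\omega_{1}$ and $\cos\omega_{2}$ are the comoving impact parameters of the incoming and outgoing lines, in units of the comoving radius of the vacuole. Thus $s\simeq b/r_{b}$. All three quantities in Eq.(3) are independent of coordinates. We assume throughout that $m<10^{-2}$ and $\lambda<10^{-4}$.

Put $U=M/r$ and $h=Mv/r=\sqrt{\lambda+2U^{3}}$. Per unit of locally measured energy, the conserved energy is $1+vx$ and the angular momentum is $rw$. Hence
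\begin{equation}
mw=U+hx. \tag{4}
\end{equation}
On the boundary this is the matching condition (13) of Kantowski et al. (2010). We use it along the whole ray. We have $dU/d\varphi=-(h+Ux)/w=-(mx+hw)$, so differentiating Eq.(4) gives
\begin{equation}
\frac{d\vartheta}{d\varphi}=1+\frac{3xU^{2}}{h}. \tag{5}
\end{equation}
Now define
\begin{equation}
X=x^{2}U,\qquad A=mwx^{2},\qquad B=\lambda x^{6}. \tag{6}
\end{equation}
Eq.(4) says that $X-A=-x^{3}h$. Squaring it, we get the cubic
\begin{equation}
\Pi(X)\equiv(X-A)^{2}-B-2X^{3}=0. \tag{7}
\end{equation}
Comparison of coefficients shows that $\Pi=[(X-\mu)^{2}-Y](1-4\mu-2X)$ if
\begin{equation}
\mu=A+d,\qquad Y=B+2\mu^{3}+6\mu Y-d^{2},\qquad d\equiv3\mu^{2}+Y. \tag{8}
\end{equation}
Part (a) of the Appendix shows that these equations have a unique small solution, analytic in $A$ and $B$. We abbreviate
\begin{equation}
g=1-6\mu,\qquad D=g^{2}-4Y,\qquad \mathcal{E}=\frac{g+2d}{D}. \tag{9}
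\end{equation}

For $x\neq0$ we have $\Pi(A)=-(B+2A^{3})<0$, which forces $Y>0$. The two small roots $X_{\pm}=\mu\pm y$, with $y=\sqrt{Y}$, are therefore real and simple, and $\Pi^{\prime}(X_{\pm})=\pm2y(g\mp2y)$. The third root stays near $1/2$. Along the ray $X$ is continuous and vanishes where $x=0$, so it is always one of the small roots.

The right side of Eq.(5) is $1$ where $x=0$. Elsewhere it equals $-\Pi^{\prime}(X)/(2x^{3}h)$, which does not vanish. Thus $\vartheta$ increases along the ray, with $X=X_{+}$ for $\vartheta<0$ and $X=X_{-}$ for $\vartheta>0$. Using also $d\zeta=-x\,dt/v=-Mx\,d\varphi/(wh)$, we find
\begin{align}
\frac{d\varphi}{d\vartheta}&=\frac{2(X-A)}{\Pi^{\prime}(X)}=\mathcal{E}\pm\frac{gd+2Y}{yD}, \tag{10}\\
\frac{1}{M}\frac{d\zeta}{d\vartheta}&=\frac{2x^{4}}{w\,\Pi^{\prime}(X)}=\frac{x^{4}}{w}\left(\frac{2}{D}\pm\frac{g}{yD}\right). \tag{11}
\end{align}
The upper sign belongs to the incoming leg. Apart from that sign, every term on the right is even in $\vartheta$.

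For $0<\vartheta<\pi/2$ we change the variable to $\sigma=-\ln\cos\vartheta$. Then $w=e^{-\sigma}$, $x^{2}=1-e^{-2\sigma}$ and $d\sigma=(x/w)d\vartheta$. Define four functions of $\sigma$:
\begin{equation}
\begin{aligned}
F&=\int_{0}^{\sigma}(\mathcal{E}-1)\frac{w}{x}\,d\sigma, &\qquad P&=\int_{0}^{\sigma}\frac{2x^{3}}{D}\,d\sigma,\\
V&=\frac{YD^{2}}{g^{2}x^{6}}, & \Xi&=\frac{w}{x^{4}}\left(d+\frac{2Y}{g}\right).
\end{aligned} \tag{12}
\end{equation}
Let $\sigma_{i}=-\ln\cos\omega_{i}$ and $\bar{\sigma}=-\ln s$. Since $\zeta$ vanishes at both entry and exit, the integral of Eq.(11) is zero. This gives
\begin{equation}
\int_{\sigma_{1}}^{\sigma_{2}}\frac{d\sigma}{\sqrt{V}}=P(\sigma_{1})+P(\sigma_{2})\equiv p,\qquad \sigma_{1}+\sigma_{2}=2\bar{\sigma}. \tag{13}
\end{equation}
The integral of Eq.(10), inserted in Eq.(2), gives
\begin{equation}
\alpha=F(\sigma_{1})+F(\sigma_{2})-\int_{\sigma_{1}}^{\sigma_{2}}\frac{\Xi\,d\sigma}{\sqrt{V}}. \tag{14}
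\end{equation}
Eqs.(13) and (14) are exact.

It remains to remove $\sqrt{V}$, which is not analytic at $m=\lambda=0$. Put $dq=d\sigma/\sqrt{V}$, with $q$ running from $-p/2$ to $p/2$. Then
\begin{equation}
\frac{d^{2}\sigma}{dq^{2}}=\frac{1}{2}V^{\prime}(\sigma),\qquad \sigma(0)=\sigma_{0},\qquad \left(\frac{d\sigma}{dq}\right)^{2}_{q=0}=V(\sigma_{0}), \tag{15}
\end{equation}
and $\sigma_{1,2}=\sigma(\mp p/2)$. Reversing the initial velocity only exchanges $q$ with $-q$, and hence $\sigma_{1}$ with $\sigma_{2}$. Every quantity we need is symmetric under this exchange, so it involves $V$ and not its square root.

The calculation to any order thus has three steps:

(1) Iterate Eq.(8) and form $F$, $P$, $V$ and $\Xi$.

(2) Solve Eq.(15) by Taylor series. Fix $\sigma_{0}$ and $p$ from $\sigma_{1}+\sigma_{2}=2\bar{\sigma}$ and $p=P(\sigma_{1})+P(\sigma_{2})$.

(3) Evaluate $\alpha=F(\sigma_{1})+F(\sigma_{2})-\int_{-p/2}^{p/2}\Xi\,dq$.

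\bigskip

\noindent\textbf{III. SdS vacuole: the complete $\Lambda$ effect}

\medskip

\textit{The series.} We prove in the Appendix that, for every $0<s<1$, $m<10^{-2}$ and $\lambda<10^{-4}$,
\begin{equation}
\alpha=\sum_{j+k\geq1}a_{jk}(s)\left(\frac{M}{b}\right)^{j}\left(\frac{\Lambda M^{2}}{3}\right)^{k}, \tag{16}
\end{equation}
where $j$ and $k$ are nonnegative integers and
\begin{equation}
|a_{jk}(s)|\leq0.4\times100^{\,j+2k}\,c^{\,1+2j+6k}. \tag{17}
\end{equation}
Each $a_{jk}$ is a polynomial in $s$, $c$, $1/c$, $\omega$ and
\[
G=\int_{0}^{\omega}\frac{x^{4}}{w}\,d\vartheta=\ln\frac{1+c}{s}-c-\frac{c^{3}}{3}.
\]
The term $(j,k)$ has order $n=j+2k$ in the mass. The coefficient of $M^{n}$ is therefore a polynomial in $\Lambda$ of degree at most $n/2$. In particular there is no term $\Lambda br_{b}$, no term $M\sqrt{\Lambda}$, and no term $M\Lambda^{k}b^{2k-1}$ for any $k\geq1$.

\medskip

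\textit{The terms through $M^{3}$.} With
\[
S=\int_{0}^{\omega}x^{6}\,d\vartheta=\frac{5}{16}(\omega-sc)-\frac{5}{24}sc^{3}-\frac{1}{6}sc^{5},
\]
the five coefficients with $n\leq3$ are
\begin{equation}
\begin{aligned}
a_{10}&=4c^{3},\\
a_{20}&=24S+24sc^{5}-12s^{3}G,\\
a_{01}&=24S-12sc^{2}G,\\
a_{30}&=192c^{7}-\tfrac{448}{3}c^{9}-144s^{3}S-96s^{4}c^{2}G,\\
a_{11}&=64c^{9}-144sc^{2}S-144s^{2}c^{4}G+24s^{2}(s^{2}-2c^{2})G^{2}/c .
\end{aligned} \tag{18}
\end{equation}

To derive them, note from Eq.(10) that $\mathcal{E}$ is the sum of the residues of $(X-A)/\Pi$ at $X_{\pm}$. On the circle $|X-A|=1/10$, which encloses these two roots only, we may expand $1/\Pi$ in powers of $(B+2X^{3})/(X-A)^{2}$. This gives the Lagrange series
\begin{equation}
\mathcal{E}=\sum_{l\geq0}\frac{\partial_{A}^{2l}(B+2A^{3})^{l}}{(2l)!}
=\sum_{j,k\geq0}2^{j+2k}\binom{j+3k}{k}\binom{3j+6k}{j}A^{j}B^{k}. \tag{19}
\end{equation}
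Write $O_{n}$ for terms of order $M^{n}$ and higher. Eqs.(8) and (19) yield
\begin{align*}
\mu&=A+3A^{2}+B+O_{3},\qquad Y=B+2A^{3}+6AB+O_{4},\\
d+2Y/g&=3A^{2}+3B+24A^{3}+36AB+O_{4},\qquad 2/D=2+24A+O_{2},\\
\mathcal{E}&=1+6A+60A^{2}+12B+672A^{3}+288AB+O_{4}.
\end{align*}
Hence $V=\lambda+O_{3}$ for all $\sigma$, and at $\sigma=\bar{\sigma}$
\begin{equation}
\begin{aligned}
2F&=4mc^{3}+24m^{2}(S+sc^{5})+24\lambda S\\
&\quad+m^{3}\left(192c^{7}-\tfrac{448}{3}c^{9}\right)+64m\lambda c^{9}+O_{4},\\
2P&=4G+48mS+O_{2},\\
\Xi&=3m^{2}s^{3}+3\lambda sc^{2}+24m^{3}s^{4}c^{2}+36m\lambda s^{2}c^{4}+O_{4}.
\end{aligned} \tag{20}
\end{equation}
In step (2), $V^{\prime}=O_{3}$ implies $\sigma_{0}=\bar{\sigma}+O_{3}$. Then $p=2P+O_{2}$, and $\sigma_{1,2}=\bar{\sigma}\mp\Delta$ with $\Delta^{2}=4\lambda G^{2}+O_{3}$. Step (3) becomes
\[
\alpha=2F+\Delta^{2}F^{\prime\prime}-2P\,\Xi+O_{4},\qquad F^{\prime\prime}=\frac{6ms^{2}(s^{2}-2c^{2})}{c}+O_{2},
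\]
with everything evaluated at $\bar{\sigma}$. Substituting Eq.(20) gives Eq.(18).

\medskip

\textit{The remainder.} Since $p>0$, Eq.(13) gives $\sigma_{2}>\bar{\sigma}$, that is, $\sin\omega_{2}>c$. Eq.(4) at the exit point gives $m>\sqrt{\lambda}\sin\omega_{2}$. Every ray that crosses the vacuole therefore has $c\sqrt{\lambda}<m$. Put $z=100mc^{2}$. By Eq.(17), each term of order $n$ is at most $0.4cz^{n}$ in modulus, so
\begin{equation}
\Big|\alpha-\sum_{j+2k\leq n_{0}}a_{jk}m^{j}\lambda^{k}\Big|\leq0.4\,c\sum_{n>n_{0}}\left(1+\frac{n}{2}\right)z^{n}. \tag{21}
\end{equation}
The constants are far from optimal. The bound nevertheless holds from nearly central rays to grazing ones, and it does not require $\Lambda r_{b}^{2}$ to be small.

\medskip

\textit{The sign of the $\Lambda$ effect.} Let $I=\int_{0}^{\omega}x^{4}d\vartheta$. Since $s\leq w\leq1$ and $x\leq c$ in the range of integration,
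\[
sG\leq I\leq\frac{\pi c^{5}}{2},\qquad sI\leq\frac{c^{5}}{5},\qquad sS\leq\frac{c^{7}}{7}\leq S.
\]
It follows that $d(c^{2}I)/d\omega=2scI+c^{6}\leq\frac{7}{5}c^{6}$, and so $sc^{2}G\leq c^{2}I\leq\frac{7}{5}S$. Therefore
\begin{equation}
\frac{36}{35}c^{7}\leq\frac{36}{5}S\leq a_{01}<24S<\frac{15\pi}{4}. \tag{22}
\end{equation}
The leading $\Lambda$ term, $a_{01}\Lambda M^{2}/3$, is thus attractive for every ray and is smaller than $5\pi M^{2}\Lambda/4$.

For $m\leq5\times10^{-5}$ the sign statement also holds for the exact angle. The inequalities above give $|a_{11}|<240c^{9}$. By Eq.(17), the terms with $n\geq4$ contribute to $\partial\alpha/\partial\lambda$ at most
\[
4000\,c^{7}\left[(1-z)^{-1}(1-z^{2})^{-2}-1-z\right]<0.31\,c^{7}.
\]
Hence
\begin{equation}
\frac{\partial\alpha}{\partial\lambda}\geq a_{01}-\frac{c^{7}}{3}>0\qquad\text{for }0\leq c\sqrt{\lambda}\leq m\leq5\times10^{-5}. \tag{23}
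\end{equation}
Of two such rays with the same $M$, $b$ and $s$, the one in the universe with the larger $\Lambda$ is bent more.

\medskip

\textit{The local couplings.} The terms that do not depend on the size of the vacuole are the limits of the $a_{jk}$ as $s\rightarrow0$. By part (e) of the Appendix, they are the coefficients of $2\int_{0}^{\pi/2}(\mathcal{E}-1)d\vartheta$. Each term of Eq.(19) gives a beta integral, and the duplication formula for $\Gamma$ reduces the result to
\begin{equation}
a_{jk}(0)=\frac{\pi\,(3n)!}{4^{n}\,n!\,k!\;\Gamma(1+j/2)\,\Gamma(1+3n/2)},\qquad n=j+2k. \tag{24}
\end{equation}
The local part of the deflection therefore begins
\begin{equation}
\begin{aligned}
\alpha^{\text{loc}}={}&\frac{4M}{b}+\frac{15\pi M^{2}}{4b^{2}}+\frac{128M^{3}}{3b^{3}}+\frac{3465\pi M^{4}}{64b^{4}}\\
&+\frac{5\pi M^{2}\Lambda}{4}+\frac{64M^{3}\Lambda}{3b}+\frac{1155\pi M^{4}\Lambda}{32b^{2}}+\frac{385\pi M^{4}\Lambda^{2}}{64}+O_{5}.
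\end{aligned} \tag{25}
\end{equation}
The first line is the known Schwarzschild series (Keeton \& Petters 2005).

Eq.(24) can also be written as $a_{jk}(0)=\binom{n/2}{k}a_{n0}(0)$, which gives a simple rule. In the series for $\Lambda=0$, replace $b^{-2}$ by $b^{-2}+\Lambda/3$, expand in $\Lambda$, and discard all positive powers of $b$. The first discarded term is $2M\Lambda b/3$, the coupling proposed by Sereno (2009).

\bigskip

\noindent\textbf{IV. The effect of spatial curvature}

\medskip

In a curved FRW universe the boundary obeys $(dr_{b}/dt)^{2}=\nu+2M/r_{b}+\Lambda r_{b}^{2}/3$, where $\nu=\Omega_{k}H^{2}r_{b}^{2}$ is a constant. It is extremely small for any real lens. Put $\kappa^{2}=1+\nu$ and $N^{2}=1+\nu w^{2}$. The interior metric is Eq.(1) with $(dr-v\,dt)^{2}$ divided by $\kappa^{2}$ and with $\nu$ added to $v^{2}$.

We define $\alpha$ as the angle at the lens between the points of closest approach of the incoming and outgoing FRW geodesics. Right triangles in a space of constant curvature give
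\[
\alpha=\Delta\varphi-\sum_{i=1,2}\arctan\frac{\tan\omega_{i}}{\kappa}=\Delta\varphi-\int_{-\omega_{1}}^{\omega_{2}}\frac{\kappa\,d\vartheta}{N^{2}},
\]
which reduces to Eq.(2) for $\nu=0$.

Now $dr/dt=v+\kappa x$ and $h^{2}=\lambda+\nu U^{2}+2U^{3}$. Eqs.(4) and (5) become $mw=\kappa U+hx$ and $d\vartheta/d\varphi=\kappa+x\,dh/dU$. The first of these leads to the same cubic (7), with
\begin{equation}
X=\frac{x^{2}U}{N^{2}},\qquad A=\frac{\kappa mwx^{2}}{N^{4}},\qquad B=\frac{x^{6}}{N^{6}}\left(\lambda+\frac{\nu m^{2}w^{2}}{N^{2}}\right). \tag{26}
\end{equation}
The second reads $d\vartheta/d\varphi=-N^{4}\Pi^{\prime}(X)/(2x^{3}h)$, so that
\begin{equation}
\frac{d\varphi}{d\vartheta}=\frac{\kappa}{N^{2}}\,\frac{2(X-A+\nu x^{2}A/\kappa^{2})}{\Pi^{\prime}(X)},\qquad
\frac{1}{M}\frac{d\zeta}{d\vartheta}=\frac{\kappa}{N^{4}}\,\frac{2x^{4}}{w\,\Pi^{\prime}(X)}. \tag{27}
\end{equation}

The argument of Sec.II needs $h^{2}>0$ and $B+2A^{3}>0$. Both are automatic for $\nu\geq0$. For $\nu<0$, both follow if $\lambda+\nu u^{2}+2\kappa^{3}u^{3}>0$ for all $u\geq0$ (take $u=U$ and $u=mw/N$). This is the condition $27\kappa^{6}\lambda>|\nu|^{3}$, or $27\kappa^{6}\Omega_{\Lambda}\Omega_{\text{m}}^{2}>4|\Omega_{k}|^{3}$. We assume it, and the observed universe satisfies it amply.

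Eqs.(13)-(15) then hold with two changes in Eq.(12). First, $d$ is replaced by $d+\nu x^{2}A/\kappa^{2}$ in $\mathcal{E}$ and $\Xi$. Second, the integrands of $F$ and $P$ are multiplied by $\kappa/N^{2}$ and $\kappa/N^{4}$, while $V$ and $\Xi$ are multiplied by $N^{8}/\kappa^{2}$ and $N^{2}$.

These changes are analytic in $\nu$. Since $|w|\leq1$, they alter each bound in the Appendix by a factor $1+O(\nu)$, uniformly in $s$. The inclusions used there hold with room to spare. Hence there is an absolute constant $\nu_{0}>0$ such that, for $|\nu|<\nu_{0}$, the series (16) converges in the same domain, with coefficients analytic in $\nu$. Cauchy's estimate gives
\begin{equation}
a_{jk}(s,\nu)=a_{jk}(s)+O(\nu)\,100^{\,j+2k}c^{\,1+2j+6k}. \tag{28}
\end{equation}
At fixed $\nu$, the cosmological constant still enters only through $\Lambda M^{2}$. By Eqs.(22) and (28), its leading term remains attractive for all $s$ once $|\nu|$ is small enough.

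\bigskip

\noindent\textbf{V. Physical implications}

\medskip

The terms $-\Lambda Rr_{b}/3$, $-2M\Lambda R/3$ and $-5\pi M^{2}\Lambda/8$ of Bhattacharya et al. (2011) refer to a static observer at a fixed radius. In the angle between the incoming and outgoing FRW rays, the first two have no counterpart. A local $M^{2}\Lambda$ coupling of the kind they proposed does exist, with coefficient $+5\pi/4$.

The $\Lambda$ terms of Kantowski et al. (2010) follow from the single term $4mc^{3}$. To lowest order in $M$, Eqs.(4) and (5) give $U=m\cos\vartheta-\sqrt{\lambda}\sin\vartheta$ and $d\vartheta=d\varphi$. The closest approach $r_{0}$ occurs at $\vartheta=-\delta$, where $\sin\delta=r_{0}\sqrt{\Lambda/3}$ and $r_{0}=b\cos\delta$. Their entry azimuth is $\tilde{\phi}=\pi/2-\omega+\delta$. Hence
\begin{equation}
\begin{aligned}
4mc^{3}&=\frac{4M}{r_{0}}\cos\delta\,\cos^{3}(\tilde{\phi}-\delta)\\
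&=\frac{M}{r_{0}}\cos\tilde{\phi}\left[4\cos^{2}\tilde{\phi}+12\delta\cos\tilde{\phi}\sin\tilde{\phi}+\delta^{2}(20\sin^{2}\tilde{\phi}-8)+\dots\right].
\end{aligned} \tag{29}
\end{equation}
The second line is the part of their Eq.(32) that is linear in $M$. The first line sums it to all orders in $\Lambda$.

An observer may prefer variables that refer to the outgoing ray alone. Extend that ray backwards in the FRW geometry until it is closest to the lens. Let $R$, $r_{d}$ and $H$ be its proper distance from the lens, the vacuole radius and the Hubble rate at that moment. As a function of $\xi=\int dt/r_{b}$, measured from that moment, $W=M/r_{b}$ obeys
\[
W^{\prime\prime}=3W^{2},\qquad W(0)=M/r_{d},\qquad W^{\prime}(0)=-MH.
\]
The ray leaves the vacuole at $\xi=\sin\omega_{2}$, where Eq.(4) reads $m\cos\omega_{2}=W-\xi W^{\prime}$. We expand in $M$ at fixed $R$, $r_{d}$ and $H$, and now evaluate $s$, $c$, $G$ and $a_{jk}$ at $s=\cos\omega_{2}=R/r_{d}$. Then
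\[
m=\frac{M}{R}-\frac{3M^{2}sc^{2}}{2R^{2}}+\frac{2M^{2}Hc^{3}}{R}-\frac{3M^{2}H^{2}c^{4}}{4s}+O_{3}.
\]
Also $\lambda=M^{2}H^{2}+O_{3}$ and $\bar{\sigma}=\sigma_{2}-2MHG+O_{2}$. Eq.(16) becomes
\begin{equation}
\begin{aligned}
\alpha=\frac{4Mc^{3}}{R}+\frac{M^{2}}{R^{2}}\Big[&a_{20}-6sc^{5}+HR\,(8c^{6}-24s^{2}cG)\\
&+H^{2}R^{2}\left(a_{01}-3c^{7}/s\right)\Big]+O_{3}.
\end{aligned} \tag{30}
\end{equation}
This has no truncation in $H$. The part of the bracket without $H$ equals
\[
\frac{15}{2}\omega+\frac{1}{2}sc\,(3-14s^{2}+20s^{4})-12s^{3}\ln\frac{1+c}{s},
\]
in agreement with Eq.(4) of Kantowski et al. (2013). The two terms containing $H$ lie beyond their order. The Hubble term that they do find arises because their lens epoch precedes ours by $R\theta/2$, where $\theta$ is the image angle. This multiplies the leading term by $1-HR\theta/2$.

As those authors stressed, the size and sign of a $\Lambda$ effect depend on what is held fixed, and Eqs.(29) and (30) illustrate this. Our statements about the sign refer to fixed $M$, $b$ and $s$, which treat the two ends of the ray alike.

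Table I shows four terms of Eq.(25) for three clusters. We take the masses, the Einstein radii (used for $b$) and $\Lambda=1.29\times10^{-56}$ cm$^{-2}$ as quoted by Bhattacharya et al. (2011).

\begin{center}
\textbf{Table I}

\medskip

\begin{tabular}{llll}
 & Abell 2744 & SDSS J1004+4112 & 3C 295\\
$M$ (cm) & $2.91\times10^{18}$ & $6.28\times10^{18}$ & $1.05\times10^{19}$\\
$b$ (cm) & $2.97\times10^{23}$ & $3.39\times10^{23}$ & $3.94\times10^{23}$\\
$4M/b$ & $3.9\times10^{-5}$ & $7.4\times10^{-5}$ & $1.1\times10^{-4}$\\
$15\pi M^{2}/4b^{2}$ & $1.1\times10^{-9}$ & $4.0\times10^{-9}$ & $8.4\times10^{-9}$\\
$128M^{3}/3b^{3}$ & $4.0\times10^{-14}$ & $2.7\times10^{-13}$ & $8.1\times10^{-13}$\\
$5\pi M^{2}\Lambda/4$ & $4.3\times10^{-19}$ & $2.0\times10^{-18}$ & $5.6\times10^{-18}$
\end{tabular}
\end{center}

All three lenses have $M/b<5\times10^{-5}$, so Eq.(23) applies to them. For 3C 295, with $r_{b}$ of order $10^{25}$ cm, a term $\Lambda Rr_{b}/3$ would be of order $10^{-8}$ and would exceed the second order Schwarzschild term. The direct $\Lambda$ term found here is more than nine orders of magnitude smaller, so it cannot give a useful bound on $\Lambda$.

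\bigskip

\noindent\textbf{VI. Summary}

\medskip

We reduced the passage of light through an expanding Einstein-Straus vacuole to the exact Eqs.(13) and (14). From them we obtained the deflection as a convergent series in $M/b$ and $\Lambda M^{2}$, Eq.(16), with the uniform remainder bound (21). The terms through $M^{3}$, complete in $\Lambda$, are given by Eq.(18). The leading $\Lambda$ term is attractive and lies between $0$ and $5\pi M^{2}\Lambda/4$. The local couplings of every order are given by Eq.(24). The form of the series and the sign of its leading $\Lambda$ term survive a small spatial curvature.

These results concern rays that stay in the vacuum part of the vacuole. We have not determined the exact radius of convergence, and we have not treated the parameter $\gamma$ of Weyl gravity, which Bhattacharya et al. (2011) studied by a different method.

\bigskip

\noindent\textbf{References}

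\medskip

Bhattacharya A., Garipova G.M., Laserra E., Bhadra A. and Nandi K.K., 2011, JCAP 02:028, arXiv:1002.2601

Butcher L.M., 2016, Phys. Rev. D \textbf{94}, 083011

Earle C.J. and Hamilton R.S., 1970, Proc. Sympos. Pure Math. \textbf{16}, 61

Einstein A. and Straus E.G., 1945, Rev. Mod. Phys. \textbf{17}, 120

Hu L., Heavens A. and Bacon D., 2022, JCAP 02:009, arXiv:2109.09785

Ishak M., Rindler W., Dossett J., Moldenhauer J. and Allison C., 2008, Mon. Not. Roy. Astron. Soc. \textbf{388}, 1279

Kantowski R., Chen B. and Dai X., 2010, Astrophys. J. \textbf{718}, 913, arXiv:0909.3308

Kantowski R., Chen B. and Dai X., 2013, Phys. Rev. D \textbf{88}, 083001, arXiv:1303.6648

Keeton C.R. and Petters A.O., 2005, Phys. Rev. D \textbf{72}, 104006

Rindler W. and Ishak M., 2007, Phys. Rev. D \textbf{76}, 043006

Sch\"{u}cker T., 2009, Gen. Relativ. Gravit. \textbf{41}, 1595

Sch\"{u}cking E., 1954, Z. Phys. \textbf{137}, 595

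Sereno M., 2009, Phys. Rev. Lett. \textbf{102}, 021301

Teodori L., Blum K. and Bai Z., 2026, arXiv:2605.18182

\bigskip

\begin{center}
\textbf{Appendix}
\end{center}

We prove Eqs.(16) and (17), using the theorem of Earle \& Hamilton (1970). It states that a holomorphic map of a bounded domain in $\mathbb{C}^{n}$ into a compact subset of that domain has exactly one fixed point, which is the limit of the iterates of any point. If the map depends holomorphically on parameters, then so does the fixed point, by Vitali's theorem.

\medskip

(a) \textit{The small roots.} Let $0<\rho\leq0.015$, $|A|\leq\rho$ and $|B|\leq100\rho^{3}$. In the polydisc $|\mu|<1.1\rho$, $|Y|<120\rho^{3}$ we have $|Y|\leq1.8\rho^{2}$ and $|d|\leq5.5\rho^{2}$. Therefore
\[
|A+d|\leq1.09\rho,\qquad |B+2\mu^{3}+6\mu Y-d^{2}|\leq(102.7+823\rho)\rho^{3}\leq116\rho^{3}.
\]
So Eq.(8) has exactly one solution in the polydisc. It is holomorphic in $A$ and $B$, and real when they are real. It does not depend on $\rho$, because the polydiscs are nested. From $|g-1|\leq0.1$, $|4Y|\leq0.002$ and $\mathcal{E}-1=(2d+6\mu g+4Y)/D$ we get
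\begin{equation}
|D|\geq0.8,\qquad |D/g|\leq1.11,\qquad |\mathcal{E}-1|\leq10\rho,\qquad |d+2Y/g|\leq10\rho^{2}. \tag{A1}
\end{equation}
Along a physical ray these statements apply with $\rho=x^{2}/100$.

\medskip

(b) \textit{Bounds for complex arguments.} Fix $s$, and let $m$ and $\lambda$ be complex with
\begin{equation}
|m|c^{2}<10^{-2},\qquad |\lambda|c^{6}<10^{-4}. \tag{A2}
\end{equation}
For $\operatorname{Re}\sigma>0$ the function $x=(1-e^{-2\sigma})^{1/2}$ is holomorphic and nonzero, and $|w|<1$. Let $K$ be the disc $|\sigma-\bar{\sigma}|\leq\bar{\sigma}/5$. On the segment from $0$ to any point of $K$,
\[
|x|^{2}\leq2.4\bar{\sigma}\int_{0}^{1}e^{-1.6u\bar{\sigma}}du\leq1.5c^{2},\qquad
\int|w|\,|d\sigma|\leq1.2\bar{\sigma}\int_{0}^{1}e^{-0.8u\bar{\sigma}}du\leq1.5c^{2}.
\]
Part (a) thus applies on the segment with $\rho=|x|^{2}/(100c^{2})$. The functions (12) are holomorphic in $(\sigma,m,\lambda)$, and on $K$ they obey
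\begin{equation}
|V|<\frac{1}{(80c^{3})^{2}},\qquad |P|\leq5.6\,\bar{\sigma}c^{3},\qquad |F|\leq0.19\,c,\qquad |\Xi|\leq\frac{e^{-0.8\bar{\sigma}}}{1000\,c^{4}}. \tag{A3}
\end{equation}

\medskip

(c) \textit{The end points.} Let $(\sigma_{0},p)$ lie in the polydisc
\[
|\sigma_{0}-\bar{\sigma}|<\bar{\sigma}/10,\qquad |p|<12\bar{\sigma}c^{3}.
\]
A solution of Eq.(15) satisfies $(d\sigma/dq)^{2}=V(\sigma)$, so its speed is below $1/(80c^{3})$ while it stays in $K$. It therefore exists for all complex $|q|\leq6\bar{\sigma}c^{3}$, moves by at most $0.075\bar{\sigma}$, and remains inside $K$. With $\sigma_{1,2}=\sigma(\mp p/2)$, consider the map
\begin{equation}
(\sigma_{0},p)\mapsto\left(\bar{\sigma}+\sigma_{0}-\frac{\sigma_{1}+\sigma_{2}}{2},\;P(\sigma_{1})+P(\sigma_{2})\right). \tag{A4}
\end{equation}
Its components, like the expression for $\alpha$ in step (3), are even holomorphic functions of the initial velocity. They are thus holomorphic in its square $V(\sigma_{0})$, and hence in $(\sigma_{0},p,m,\lambda)$.

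The image of the map lies in $|\sigma_{0}-\bar{\sigma}|\leq0.075\bar{\sigma}$, $|p|\leq11.2\bar{\sigma}c^{3}$. So there is a unique fixed point, and step (3) defines a holomorphic function $\alpha(m,\lambda)$ on the domain (A2). It vanishes at the origin. Since $\bar{\sigma}e^{-0.8\bar{\sigma}}\leq1.25(1-e^{-0.8\bar{\sigma}})\leq1.25c^{2}$, Eq.(A3) gives
\begin{equation}
|\alpha|\leq0.38\,c+0.012\,\bar{\sigma}e^{-0.8\bar{\sigma}}/c\leq0.4\,c. \tag{A5}
\end{equation}
Cauchy's estimate on the domain (A2) now yields Eq.(17).

\medskip

(d) \textit{The fixed point describes the physical ray.} For physical $m$, $\lambda$ and real $\sigma>0$, part (a) with $\rho=x^{2}/100$ gives $0<\sqrt{V}<1/80$ and $0<P\leq2.5\sigma$. Eq.(13) then implies
\[
0<\sigma_{2}-\sigma_{1}\leq p/80\leq\bar{\sigma}/16.
\]
So $\sigma_{1}$, $\sigma_{0}$ and $\sigma_{2}$ lie within $\bar{\sigma}/32$ of $\bar{\sigma}$, and $p\leq11.2\bar{\sigma}c^{3}$ by Eq.(A3). The physical pair $(\sigma_{0},p)$ is a fixed point of the map (A4) inside the polydisc. By uniqueness it is the one found in (c). This proves Eq.(16).

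\medskip

(e) \textit{The form and the limit of the coefficients.} The fixed point equations have the form $\sigma_{0}=\bar{\sigma}+O_{3}$ and $p=2P(\sigma_{0})+O_{2}$, so they can be solved order by order without division. Each $a_{jk}$ is therefore a polynomial in the expansion coefficients of $F$, $P$, $V$, $\Xi$ and their $\sigma$-derivatives, all taken at $\bar{\sigma}$.

The coefficients of $V$ and $\Xi$ are polynomials in $s$, $c$ and $1/c$. Those of $F$ and $P$ are multiples of $\int_{0}^{\omega}x^{2i}w^{l}d\vartheta$ with $l\geq-1$, and so are polynomials in $s$, $c$, $\omega$ and $G$. The derivatives of $s$, $c$, $\omega$, $G$ with respect to $\bar{\sigma}$ are $-s$, $s^{2}/c$, $s/c$, $c^{3}$. This proves the form of the $a_{jk}$ stated in Sec.III.

Finally let $s\rightarrow0$, so that $\bar{\sigma}\rightarrow\infty$, with $|m|<10^{-2}$ and $|\lambda|<10^{-4}$. The integral of $\Xi$ is at most $0.012\,\bar{\sigma}e^{-0.8\bar{\sigma}}/c$ in modulus, which tends to zero. The integrand of $F$ is bounded by a constant times $e^{-\operatorname{Re}\sigma}$, so $F(\sigma_{1})$ and $F(\sigma_{2})$ tend to $F(\infty)$. Both limits are uniform in $m$ and $\lambda$. Hence the $a_{jk}(s)$ tend to the Taylor coefficients of $2F(\infty)=2\int_{0}^{\pi/2}(\mathcal{E}-1)\,d\vartheta$, as used in Eq.(24).

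\end{document}
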